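\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\newtheorem*{main}{Theorem}
\newcommand{\bdd}{\partial}

\title{Unknotting tunnels, waves and Seifert surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Scharlemann and Thompson assigned a slope $\rho\in\mathbb{Q}/2\mathbb{Z}$
to an unknotting tunnel of a knot. They proved that when $\rho\neq1$ the
tunnel can be slid and isotoped into a minimal genus Seifert surface.

We give a short elementary proof, in which all the surgery is done along
one disk, the outer half of a splitting sphere. The proof needs neither
Gabai's theorem on zero-framed surgery nor sutured manifolds, and the
hyperelliptic involution replaces the original case analysis of slopes.
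\end{abstract}

\maketitle

\section{Introductory remarks}

In \cite{ST2} Scharlemann and Thompson associate a number
$\rho(K,\gamma,S)\in\mathbb{Q}/2\mathbb{Z}$ to a knot $K\subset S^3$, an
unknotting tunnel $\gamma$, and a splitting sphere $S$ for a neighborhood
of $K\cup\gamma$. Their main result is the following.

\begin{main}
If $\rho(K,\gamma,S)\neq1$, then $\gamma$ can be slid and isotoped to lie
on a minimal genus Seifert surface for $K$.
\end{main}

This became a step in Scharlemann's proof of the Goda--Teragaito
conjecture \cite{Sc}. When $K$ is not $2$-bridge, $\rho$ does not depend
on $S$ and is written $\rho(K,\gamma)$; see \cite{ST2} and \cite{CM}. We
prove the theorem for each $S$, so we neither use nor reprove that
independence.

The original proof has two steps. The first makes $\gamma$ disjoint from
some minimal genus Seifert surface. It relies on Gabai's theorem that
zero-framed surgery preserves genus \cite[Corollary 8.3]{Ga}. Taylor
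\cite{Ta} has reproved and generalized this step, using sutured manifold
theory. The second step moves $\gamma$ onto the surface along the outer
disk $E$ of $S$, and is justified by a case analysis of arcs and their
slopes in a four-punctured sphere. For fibered knots and links Rathbun
\cite{Ra} reaches the conclusion with no assumption on $\rho$, by an
argument that also rests on sutured manifolds.

We keep the two steps of \cite{ST2}, and its use of $E$. Two observations
shorten the argument. One is that $E$ should be used in the first step as
well. Gabai's theorem is needed in \cite{ST2} for a boundary compression
that leaves the tunnel, follows a longitude of $K$, and comes back. But an
arc of $\bdd E$ that returns to the same side of the tunnel's meridian
always follows a \emph{meridian} of $K$. The compressions that remain are
handled by attaching a single annulus, a variant of a tubing move in
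\cite[Proposition 4.2]{ST2}. The other observation is that $\rho\neq1$
keeps two particular annuli from being adjacent. By symmetry, the second
step then reduces to comparing two intervals on a circle. (The
hyperelliptic involution was already used to study $\rho$ by Cho and
McCullough \cite{CM}.)

\bigskip

The following conventions are in force throughout.

\begin{enumerate}
\item $\eta(\cdot)$ is a regular neighborhood, $X$ is the exterior of $K$,
and $T=\bdd X$. Seifert surfaces are properly embedded in $X$. The tunnel
$\gamma$ is a proper arc in $X$ whose exterior $W$ is a handlebody, and
sliding and isotoping $\gamma$ means moving it by a proper isotopy in $X$.
We take $K$ to be nontrivial, since a tunnel for the unknot is parallel
into $T$ and there is then nothing to prove.

\item $H=\eta(K\cup\gamma)$ is the handlebody complementary to $W$, and
$\Sigma=\bdd H=\bdd W$. The meridian disk of $\gamma$ is
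$\mu^t\subset H$, and $t=\bdd\mu^t$. The sides of $t$ in $\Sigma$ are
called \emph{left} and \emph{right}. We identify $\Sigma-t$ with $T$
punctured at the two ends of $\gamma$.

\item $\Sigma$ has a hyperbolic metric in which $t$ is a geodesic. Other
essential curves are straightened to geodesics, with parallel copies drawn
close together, so no two of them form a bigon. The hyperelliptic
involution $\iota$ of $\Sigma$ carries every simple closed geodesic to
itself \cite{HS}. It preserves orientation and acts as $-1$ on
$H_1(\Sigma)$, so it exchanges the two sides of each nonseparating simple
closed geodesic.
\end{enumerate}

\section{A splitting sphere and its waves}

A \emph{splitting sphere} is a sphere that meets $\Sigma$ in one essential
circle. Such spheres exist by \cite{Wa}. The circle of a splitting sphere
must meet $t$. Indeed, the sphere divides $H$ into two unknotted solid
tori. If its circle missed $t$, then $t$ would be a meridian of one of
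them and $K$ would be a core of the other.

Fix a splitting sphere $S$ and set
$$c=S\cap\Sigma,\qquad D=S\cap H,\qquad E=S\cap W.$$

\begin{defin}
A \emph{wave} is an arc of $c-t$ with both ends on the same side of $t$.
\end{defin}

\begin{lemma}\label{waves}
On each side of $t$ the waves form a nonempty parallel family, and each
wave closes up in $T$ to a meridian of $K$.

Remove from $\Sigma-t$ the two closed bands spanned by these families (a
band may be a single arc). What is left is a pair of $\iota$-invariant
annuli $A^+$ and $A^-$. Every arc of $c-t$ that is not a wave spans one of
them, running from one side of $t$ to the other.
\end{lemma}

\begin{proof}
Remove circles of $D\cap\mu^t$. An arc of intersection outermost in $D$
cuts off a disk $D_0\subset D$ that meets $\Sigma$ in a wave $w$, and
$\iota w$ is a wave on the other side of $t$. In $T$ these close up to
disjoint loops, one based at each puncture. If either loop bounded a disk,
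an innermost such disk would have no puncture in its interior, and would
give a bigon between $c$ and $t$. So the loops are essential, hence
parallel, and $D_0$ shows that they are meridians.

They cut $T$ into two annuli. Any other wave lies in one of these with
both ends on the same boundary circle, so it is parallel to $w$ or to
$\iota w$. The remaining arcs of $c-t$ span the annuli. Finally, $\iota$
permutes $A^+$ and $A^-$. It cannot exchange them, because their cores are
not isotopic in $\Sigma$: together with $t$ they cut $\Sigma$ into pairs
of pants.
\end{proof}

Note that each boundary circle of $A^\pm$ consists of a wave and an arc of
$t$. Let $\mu^\pm$ be the core of $A^\pm$. These two curves bound the
disks obtained by surgering $\mu^t$ along $D_0$, so they are the meridians
that are used in \cite{ST2} to define $\rho$. We recall the definition.

Cut $\Sigma$ along $\mu^+\cup\mu^-$ to get a four-holed sphere. If $c$
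meets $\mu^+\cup\mu^-$, an outermost subdisk of $D$ gives an arc $u$ of
$c$ in this sphere with both ends on one hole, say a copy of $\mu^-$. The
arc $\iota u$ is based at the other copy. The arcs $u$ and $\iota u$ cut
off two annuli, one around each copy of $\mu^+$. An arc that spans either
annulus, from $\mu^+$ to $\mu^-$, has a slope $p/q$. Here $q>0$ is its
geometric intersection number with $t$. The odd integer $p$ is measured
against a separating meridian, and changing that meridian changes $p/q$ by
an even integer.

\begin{defin}
$\rho=\rho(K,\gamma,S)$ is the class of $p/q$ in $\mathbb{Q}/2\mathbb{Z}$.
Thus $\rho=1$ exactly when $q=1$.
\end{defin}

If $c$ misses $\mu^+\cup\mu^-$ there is no slope. Our arguments cover this
case too, and we count it as $\rho\neq1$. The hypothesis on $\rho$ will be
used only in the following form.

\begin{lemma}\label{apart}
If $\rho\neq1$, then no arc of $t$ has $A^+$ on one side and $A^-$ on the
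other.
\end{lemma}

\begin{proof}
Suppose some arc does, and choose a point of it that is not on $c$. Join
this point to $\mu^+$ in $A^+-c$ and to $\mu^-$ in $A^--c$. The result is
an arc $s$ from $\mu^+$ to $\mu^-$ that misses $c$ and crosses $t$ once.
If $c$ missed $\mu^+\cup\mu^-$ it would separate them, so $u$ is defined.
Since $s$ has an end on $\mu^+$ and misses $u\cup\iota u$, it spans one of
the annuli that these arcs cut off. Hence $q=1$.
\end{proof}

\section{Longitudes and the splitting circle}

By a \emph{longitude} we mean a simple closed curve in $\Sigma-t$ that is
isotopic in $T$ to the boundary of a Seifert surface. It may wind about
the punctures in a complicated way. Still, it has algebraic intersection
$\pm1$ with each of $\mu^\pm$, and by Lemma \ref{waves}
$$\text{\emph{every longitude crosses every wave.}}$$
The next statement is the central claim in the proof of
\cite[Theorem 5.2]{ST2}. We prove it differently.

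\begin{lemma}\label{once}
Suppose $\rho\neq1$, $k$ is a longitude, and $\alpha$ is an arc of $c-k$
with both ends on the same side of $k$. Then $\alpha$ crosses $t$ at most
once.
\end{lemma}

\begin{proof}
Suppose $\alpha$ crosses $t$ at least twice. Its segments between
successive crossings miss $k$, so they are not waves. Hence $\alpha$
always crosses $t$ in the same direction, and by Lemma \ref{apart} these
segments all span the same annulus, say $A^-$. The same is true of
$\alpha'=\iota\alpha$, whose ends lie on the \emph{other} side of $k$.
Orient both arcs to cross $t$ from left to right, and let $x$ and $x'$ be
their first crossings. We will show that they begin on the same side of
$k$, a contradiction.

Consider the two segments that run through $A^-$ from $x$ and $x'$. They
cut $A^-$ into two rectangles. One contains a spanning arc of $A^-$ lying
in $k$, whose ends are on waves. So the other rectangle $R$ has its two
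remaining sides on $t$, and it misses $k$. One of these sides is an arc
$J$ from $x$ to $x'$, with $R$ on its right. The other is an arc $J'$,
with $R$ on its left. The arcs of $c$ in $R$ show that
$|c\cap J|=|c\cap J'|$.

If we follow $c$ to the left from a point of $c\cap J'$, we return to $t$
without meeting $k$. This does not happen from $x$ or from $x'$, so
neither end of $J$ lies in $J'$. Nor can $J'$ lie in the interior of $J$,
since it would then contain fewer points of $c$. Therefore
$J\cap J'=\emptyset$.

Let $B$ be the annulus made of $A^-$ and the two bands of waves. As $J$
has $A^-$ on its right, Lemma \ref{apart} says that it has $B$ on its
left. The curve $k$ meets $B$, and every arc of $k\cap B$ spans $B$,
because $k$ misses $t\cup R$ and forms no bigon with $c$. Cut $B$ along
these arcs and along $R$. Since $J$ misses both $k$ and $J'$, its left
side lies on a single piece, and that piece lies between $R$ and one arc
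of $k$. The initial segments of $\alpha$ and $\alpha'$, up to $x$ and
$x'$, lie in this piece. So they begin on the same side of $k$.
\end{proof}

\section{Freeing a Seifert surface from the tunnel}

This section makes no assumption on $\rho$. The result is
\cite[Proposition 4.2]{ST2}. In our proof the tunnel stays fixed and the
surface is simplified against $c$.

\begin{prop}\label{off}
Some minimal genus Seifert surface for $K$ is disjoint from $\gamma$.
\end{prop}

\begin{proof}
Let $g$ be the genus of $K$. Call a connected oriented surface $G$,
properly embedded in $W$, \emph{admissible} if $\bdd G$ can be isotoped
off $t$ so that exactly one of its curves, $k$, is essential in $T$.
Capping off the other curves with disks gives a Seifert surface. So $k$ is
a longitude and $G$ has genus at least $g$. Genus $g$ is attained by
$F\cap W$, where $F$ is a minimal genus Seifert surface transverse to
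$\gamma$. Among admissible surfaces of genus $g$, choose $G$ to minimize
$|\bdd G\cap c|$.

Cap off any boundary curves that are trivial in $\Sigma$, and straighten
the rest. Each curve other than $k$ now bounds a disk in $T$ containing
one or both punctures. In the first case it is parallel to $t$; if there
are such curves, we take one of them to be $t$ itself. In the second case
it separates $\Sigma$ into two punctured tori, one containing $t$ and the
other containing $k$. Remove circles of $G\cap E$ by surgery along
innermost disks of $E$, always keeping the component that contains $k$.
This cannot raise the genus, so by minimality no boundary curve that meets
$c$ is lost. It now suffices to show that $\bdd G=k$. Suppose not.

Since $k$ crosses the waves, $G\cap E\neq\emptyset$. Let $e$ be an arc of
$G\cap E$ outermost in $E$, cutting off a disk $E_0$, and put
$\alpha=E_0\cap\Sigma$. Boundary compress $G$ along $E_0$ to get an
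oriented surface $G'$. It is homeomorphic to $G$ cut along $e$, so its
components have genus at most $g$. Its boundary meets $c$ in two fewer
points than $\bdd G$ does. Hence
\begin{equation}
\text{no component of $G'$ is admissible.}\tag{$*$}
\end{equation}

\medskip

{\bf Claim:} $\alpha$ is an essential arc in a punctured torus
$Y\subset\Sigma$ bounded by a curve $\delta$ of $\bdd G$. No curve of
$\bdd G$, except possibly $k$, lies in the interior of $Y$.

\medskip

{\bf Proof of Claim:} If $\alpha$ crosses $t$, then $\bdd G$ contains no
copy of $t$, and so it contains a separating curve. Take $Y$ to be the
closure of the component of $\Sigma-\bdd G$ that contains $t$.

If $\alpha$ does not cross $t$, then $\bdd G'$ can be pushed off $t$, and
it is homologous to $k$ in $T$. So an odd number of its curves are
essential in $T$, and by $(*)$ that number is not one. The only
possibility is that $\alpha$ has both ends on a curve $\delta\neq k$, and
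the compression splits $\delta$ into two longitudes. If $\delta$ were
parallel to $t$, then $\alpha$ would give a wave that misses $k$. So
$\delta$ separates $\Sigma$. The arc $\alpha$ lies outside the disk that
$\delta$ bounds in $T$, that is, in the punctured torus $Y$ containing
$k$. It is essential in $Y$, so $Y$ contains no further copy of $\delta$.
This proves the Claim.

\medskip

The compression replaces $\delta$ by the two boundary curves
$\delta',\delta''$ of the annulus $Y-\eta(\alpha)$. They are oppositely
oriented, since $\delta$ is null-homologous. If $G'$ is disconnected, it
has two components, one containing each of these curves.

If $k\not\subset Y$, attach this annulus to $G'$. If $k\subset Y$, then
$k$ is a core of the annulus. In that case $G'$ is connected, since
otherwise its component not containing $k$ would contradict $(*)$. One of
$\delta',\delta''$ is oriented oppositely to $k$, and we attach to $G'$
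the half of the annulus between that curve and $k$.

In either case, pushing the attached annulus into $W$ gives an admissible
surface. It has Euler characteristic $\chi(G)+1$ and one fewer boundary
curve than $G$, so it has genus $g$. Its boundary is contained in
$\bdd G'$, and so meets $c$ less often than $\bdd G$ does. This
contradicts the choice of $G$.
\end{proof}

\section{Laying the tunnel on a Seifert surface}

One more outermost disk of $E$ finishes the proof. As in
\cite[Theorem 5.2]{ST2}, the surface need only be incompressible.

\begin{theorem}\label{on}
Suppose $\rho(K,\gamma,S)\neq1$, and let $F$ be an incompressible Seifert
surface for $K$ that is disjoint from $\gamma$. Then $\gamma$ can be slid
and isotoped to lie on $F$.
\end{theorem}

\begin{proof}
Regard $F$ as lying in $W$. Straighten the longitude $k=\bdd F$, keeping
it off $t$, and use incompressibility to isotope away all circles of
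$F\cap E$. Since $k$ crosses the waves, some arcs remain. Let $e$ be
outermost in $E$, cutting off a disk $E_0$, and put
$\alpha=E_0\cap\Sigma$. As $E_0$ lies on one side of $F$, both ends of
$\alpha$ lie on the same side of $k$.

Suppose $\alpha$ misses $t$. Then it cuts off a disk $T_0$ from the
annulus $T-k$. The disk $E_0\cup T_0$ meets $F$ only in its boundary, so
that boundary bounds a disk $F_0\subset F$. The curve $\bdd T_0$ therefore
bounds the disk $E_0\cup F_0$ in $W$. It also bounds a disk in $H$, and it
is essential in $\Sigma$ because $c$ and $k$ form no bigon. So it is the
circle of a splitting sphere and it misses $t$, which is impossible.

By Lemma \ref{once}, then, $\alpha$ crosses $t$ exactly once. Thus
$\alpha$ consists of an arc parallel to $\gamma$, extended at each end by
an arc in $T$. Slide the ends of $\gamma$ along these two arcs, and then
push $\gamma$ across $E_0$ to $e\subset F$.
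\end{proof}

\begin{cor}\label{mainthm}
If $\rho(K,\gamma,S)\neq1$, then $\gamma$ can be slid and isotoped to lie
on a minimal genus Seifert surface for $K$.
\end{cor}

\begin{proof}
The surface given by Proposition \ref{off} has minimal genus, so it is
incompressible and Theorem \ref{on} applies.
\end{proof}

This is the theorem stated in the introduction.

\medskip

{\bf Remark:} The hypothesis on $\rho$ served only to keep $\alpha$ from
containing a whole arc $\beta$ of $c-t$. If it contains one, then $k$ lies
in the punctured torus $\Sigma-\eta(t\cup\beta)$, where geometric and
algebraic intersection numbers agree. So $k$ meets each wave, and hence
each of $\mu^\pm$, exactly once. Theorem \ref{on} therefore holds for any
$\rho$ if the straightened curve $\bdd F$ meets $\mu^+$ or $\mu^-$ more
than once. This recovers \cite[Corollary 5.3]{ST2}.

\medskip

For completeness we include the application to genus one. The deduction is
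that of Scharlemann and Thompson, and it uses two results that played no
part above.

\begin{enumerate}
\item[(a)] If the two components of a tunnel number one link cobound an
incompressible annulus, then each is unknotted. This is the case of the
classification in \cite{EU} that is used in \cite{ST2}.

\item[(b)] A figure-eight graph in $S^3$ is planar if both of its circles
are unknotted and its complement has free fundamental group \cite{ST1}.
\end{enumerate}

\begin{cor}
If $\rho(K,\gamma,S)\neq1$ and $K$ has genus one, then $K$ is a $2$-bridge
knot.
\end{cor}

\begin{proof}
Put $\gamma$ on a genus one Seifert surface $F$. It is essential in $F$.
For otherwise it would be parallel into $T$, so $\pi_1(X)$ would be a free
factor of the free group $\pi_1(W)$ and $K$ would be trivial. Hence
$F-\eta(\gamma)$ is an incompressible annulus. Its boundary is a link made
of copies of the two cycles of $K\cup\gamma$ that contain $\gamma$. Adding
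a short arc across the band $F\cap\eta(\gamma)$ gives a spine of $H$, so
this link has tunnel number one. By (a) both cycles are unknotted. By (b),
shrinking $\gamma$ to a point turns $K\cup\gamma$ into a planar
figure-eight. The boundary of a ball neighborhood of $\gamma$ therefore
divides $K$ into two trivial $2$-string tangles.
\end{proof}

\end{document}
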